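\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,lmodern}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\setlist[enumerate,1]{label=\textup{(\roman*)}}
\let\le\leqslant
\let\ge\geqslant
\newcommand{\dd}{\mathrm{d}^*}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Dimension of $S_3$-free posets]{The dimension of $S_3$-free posets is below the square root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an $n$-element poset with no induced standard example of order $3$ has dimension at most $n^{14/29+o(1)}$. This improves the bound $\mathcal O(n^{2/3}\log n)$ of Hodor, Micek, and Trotter. Since $14/29<1/2$, the maximum dimension of $S_3$-free posets is polynomially smaller than that of $S_4$-free posets. The same bound holds for the boxicity of bipartite graphs with no induced cycle of length $6$.
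\end{abstract}

\maketitle

\section{Introduction}

The \emph{dimension} $\dim(P)$ of a finite poset $P$, introduced by Dushnik and Miller~\cite{DM41}, is the smallest positive integer $r$ for which $P$ embeds into $\mathbb R^r$ ordered coordinatewise. The simplest obstruction to small dimension is the \emph{standard example} $S_d$. This poset has elements $a_1,\dots,a_d,b_1,\dots,b_d$, its only relations are $a_i<b_j$ for $i\ne j$, and its dimension is $d$. A poset is \emph{$S_d$-free} if none of its induced subposets is isomorphic to $S_d$. Such posets can still have large dimension, and one would like to know how large. Let $f(d,n)$ be the maximum dimension of an $S_d$-free poset on $n$ elements, and let
\[
\gamma_d=\limsup_{n\to\infty}\frac{\log f(d,n)}{\log n}.
\]

The $S_2$-free posets are the interval orders, and $f(2,n)$ has order $\log\log n$; see~\cite{FHRT91}. For $d\ge3$, Bir\'o, Hamburger, and P\'or~\cite{BHP15} showed that $f(d,n)=o(n)$, while Bir\'o, Hamburger, Kierstead, P\'or, Trotter, and Wang~\cite{BHKPTW20} showed that $\gamma_d>0$. Recently, Hodor, Micek, and Trotter~\cite{HMT26} proved that $\gamma_d<1$ for every $d$. In the first nontrivial case they obtained
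\[
1/3\le\gamma_3\le 2/3,
\]
and they singled out the value of $\gamma_3$ as an open problem.

There is a natural barrier in the middle of this interval. The downsets of an $S_3$-free poset form a set system of VC-dimension at most $2$. So do the lines of a projective plane, whose incidence poset has dimension $\Omega(\sqrt n/\log n)$ by a theorem of F\"uredi and Kahn~\cite{FK88}. Hence no argument resting on VC-dimension alone can give an exponent below $1/2$. We show that the true exponent is nevertheless smaller.

\begin{theorem}\label{thm:main}
We have $f(3,n)\le n^{14/29+o(1)}$. In particular, $\gamma_3\le 14/29<1/2$.
\end{theorem}

Incidence posets of projective planes are $S_4$-free, so $\gamma_4\ge1/2$. This separates the first two positive exponents.

\begin{corollary}
We have $\gamma_3<\gamma_4$.
\end{corollary}

A bipartite graph $G$ is the comparability graph of a poset $P_G$ of height at most $2$, which is $S_3$-free exactly when $G$ has no induced $6$-cycle. Adiga, Bhowmick, and Chandran~\cite{ABC11} proved that the boxicity of $G$ is at most $\dim(P_G)$. Thus we obtain the next statement. It covers chordal bipartite graphs, whose boxicity is unbounded~\cite{CFM11}.

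\begin{corollary}
Every $n$-vertex bipartite graph with no induced cycle of length $6$ has boxicity at most $n^{14/29+o(1)}$.
\end{corollary}

We view a poset as a system of points and lines. In Section~\ref{sec:sqrt} we prove a square-root bound with two additional features: it uses each point rarely, and it improves when few pairs of lines meet. The second feature gives a power saving whenever all lines are short. The method there adapts random sampling~\cite{CS89,HW87} and partitions with low crossing number~\cite{CW89,Mat92} from computational geometry. In Section~\ref{sec:below} we treat long lines. We group them into clusters, inside which they become short, and we show that conflicts between clusters are cheap to remove.

We do not determine $\gamma_3$, and we have no reason to believe that $14/29$ is its value. It also remains open whether $\gamma_3<\gamma_4<\gamma_5<\cdots$.

\section{Preliminaries}

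Throughout, $n$ is large and $\ell=\lceil 10\log_2 n\rceil$. Every $o(1)$ term tends to $0$ as $n\to\infty$, uniformly over the objects considered, once the auxiliary constants $\delta$ and $\eta$ below are fixed.

\subsection{Translating to set systems}

A \emph{system} $(A,B)$ consists of a finite set $A$ of \emph{points} and a finite family $B$ of subsets of $A$, called \emph{lines}. Distinct lines may be equal as sets. The \emph{trace} of a line $b$ on a set $X$ is $b\cap X$. A line \emph{separates} two points if it contains exactly one of them. Sets are \emph{nested} if they are linearly ordered by inclusion.

A \emph{gap} is a pair $(a,b)\in A\times B$ with $a\notin b$. There is an \emph{arc} from a gap $(a',b')$ to a gap $(a,b)$ when $a'\in b$. A set of gaps is \emph{reversible} if it spans no directed cycle. The system is \emph{$S_3$-free} if no three gaps span all six arcs. Exchanging points and lines gives the \emph{dual} system. It has the same gaps with all arcs reversed, so every statement below has a dual form. The arcs within a set of gaps are unaffected by deleting points and lines that do not occur in that set.

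For a nonempty set $I$ of gaps, let $\dd(I)$ be the least $D$ such that some random reversible set contains each gap of $I$ with probability at least $1/D$. Put $\dd(\emptyset)=0$, and write $\dd(A,B)$ when $I$ consists of all gaps. This is the fractional interval dimension used in~\cite{BHPT16,HMT26}. We use four standard facts. The first three follow from the definition, and the last is the minimax theorem.
\begin{enumerate}[(F1)]
\item $\dd(I_1\cup I_2)\le\dd(I_1)+\dd(I_2)$.
\item If a random set $I'\subseteq I$ contains each gap of $I$ with probability at least $1/c$ and always has $\dd(I')\le D$, then $\dd(I)\le cD$.
\item If $I$ is partitioned into $I_1,\dots,I_r$ with no arc from $I_j$ to $I_i$ for $i<j$, then $\dd(I)=\max_i\dd(I_i)$.
\item $\dd(I)\le D$ if and only if, for every probability measure on $I$, some reversible set has measure at least $1/D$.
\end{enumerate}

The next reduction is a version of Kimble's split~\cite{Kim73}, used in the same way in~\cite{BHP15,HMT26}.

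\begin{lemma}\label{lem:poset}
Let $P$ be an $S_3$-free poset on $n$ elements. Let $A$ be its ground set, and let $B$ consist of the sets $b_y=\{x:x\le y\}$ for $y\in A$. Then $(A,B)$ is $S_3$-free and $\dim(P)\le 2\dd(A,B)\ln n+1$.
\end{lemma}

\begin{proof}
Suppose that $a_i\le y_j$ holds exactly when $i\ne j$, for $i,j\in\{1,2,3\}$. For $i\ne j$, each of $a_i\le a_j$ and $y_j\le y_i$ would imply $a_i\le y_i$. Moreover, for any $i,j$, the relation $y_i\le a_j$ would imply $a_h\le a_j$ for $h\notin\{i,j\}$. So these elements are distinct and induce $S_3$, a contradiction.

There are at most $n^2$ gaps. By a union bound, $r=\lfloor2\dd(A,B)\ln n\rfloor+1$ independent copies of an optimal random reversible set cover all gaps with positive probability. Let $J$ be one of the sets in such a cover. List its gaps so that all arcs go forward. Order the points by their last appearance in the list, putting first those that do not appear. For $(a,b)\in J$, all points of $b$ then precede $a$. Let $g_J(y)$ be the position of the last point of $b_y$. The map $g_J$ is order-preserving, and $g_J(x)>g_J(y)$ whenever $(x,b_y)\in J$. These $r$ maps embed $P$ into $\mathbb R^r$.
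\end{proof}

From now on, \emph{every system is $S_3$-free and has at most $n$ points and at most $n$ lines}.

\begin{lemma}\label{lem:uniform}
For every probability measure $\mu$ on gaps, there is a probability measure $\mu'\le\ell\mu$ whose marginal on points is uniform on its support.
\end{lemma}

\begin{proof}
Let $w_1\ge w_2\ge\cdots$ be the masses of the points. As $\sum_{j\le n}1/j\le\ell$, some $j$ has $jw_j\ge1/\ell$. Give mass $1/j$ to each of the first $j$ points, and keep the conditional distributions of lines.
\end{proof}

\subsection{Excluding $S_3$}

The first two parts of the following lemma are special cases of observations in~\cite[Section~3.3]{HMT26}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item Let $(u,v)$ be a gap. The traces on $v$ of the lines through $u$ are nested. Equivalently, the sets $\{b\in B:u,x\in b\}$ for $x\in v$ are nested. The gaps $(a,b)$ with $a\in v$ and $u\in b$ form a reversible set.
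\item The intersection of a nonempty family of lines equals the intersection of at most two of its members.
\item The lines have at most $|S|^2+1$ different traces on any set $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $b,b'$ contain $u$, and $x,x'\in v$ satisfy $x\in b\setminus b'$ and $x'\in b'\setminus b$, then the gaps $(x,b')$, $(x',b)$, $(u,v)$ span all six arcs. This proves nestedness. The trace on $v$ therefore grows strictly along every arc between the gaps in (i). For (ii), take a minimal subfamily with the same intersection. Each member misses a point lying on all the others, so there are at most two members. Finally, no three points are shattered, so the Sauer--Shelah lemma~\cite{Sau72,She72} bounds the number of traces by $1+|S|+\binom{|S|}2$.
\end{proof}

\begin{lemma}\label{lem:order}
Every family $\cF$ of lines has an ordering $v_1,v_2,\dots$ whose \emph{parts} $Q_i=v_i\setminus(v_1\cup\dots\cup v_{i-1})$ satisfy the following.
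\begin{enumerate}
\item If a line $b$ misses a point common to all members of $\cF$, then $b$ meets at most $\ell$ parts.
\item For every $\theta>0$, a point lying on at least $\theta|\cF|$ members of $\cF$ belongs to one of the first $\lceil\ell/\theta\rceil$ parts.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $\cF\neq\emptyset$ and order it uniformly at random. In (i), the traces of the members of $\cF$ on $b$ are nested, and $b$ meets $Q_i$ only if the trace of $v_i$ strictly contains all earlier traces. So the number of parts met is at most the number $R$ of left-to-right maxima of a uniformly random permutation of length $|\cF|$. Since $\E\,2^R=|\cF|+1$, part (i) fails for $b$ with probability at most $(n+1)2^{-\ell}$. Part (ii) fails for a given point with probability at most $e^{-\ell}$. A union bound completes the proof.
\end{proof}

\begin{lemma}\label{lem:pencil}
Let $\cF$ be a nonempty family of lines through a point $u$. Let $I$ be a set of gaps $(a,b)$ with $a\in\bigcup\cF$ and $u\notin b$. Then
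\[
\dd(I)\le4\ell\cdot\max_{v\in\cF}\dd(\{(a,b)\in I:a\in v\}).
\]
\end{lemma}

\begin{proof}
Take the parts from Lemma~\ref{lem:order} and mark each independently with probability $1/(2\ell)$. Keep $(a,b)\in I$ if the part of $a$ is marked and $b$ meets no other marked part. Each gap is kept with probability at least $1/(4\ell)$. No arc joins kept gaps whose points lie in different parts. Apply (F3) and (F2).
\end{proof}

For $S\subseteq A$, call a gap $(a,b)$ \emph{$S$-regular} if, for every line $v$ through $a$, one of $v\cap S$ and $b\cap S$ contains the other.

\begin{lemma}\label{lem:regular}
The set $I$ of gaps that are not $S$-regular satisfies $\dd(I)\le4\ell|S|^2$.
\end{lemma}

\begin{proof}
For $u,u'\in S$, let $\cF$ be the family of lines containing $u$ but not $u'$. Let $I_{u,u'}$ consist of the gaps $(a,b)$ with $a\in\bigcup\cF$, $u\notin b$, and $u'\in b$. For each $v\in\cF$, those with $a\in v$ form a reversible set, by Lemma~\ref{lem:basic}(i) applied to $(u',v)$. Hence $\dd(I_{u,u'})\le4\ell$ by Lemma~\ref{lem:pencil}. These sets cover $I$.
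\end{proof}

\section{Reaching the square root}\label{sec:sqrt}

The main statement of this section is the following. Its hypothesis is vacuous for $t=1$.

\begin{proposition}\label{prop:select}
Consider a system with $m$ points and a probability measure $\mu$ on its gaps, with marginal $\beta$ on lines. Let $t\ge1$, and suppose that
\[
\beta(\{b:b\cap v\ne\emptyset\})\le1/t\quad\text{for every line $v$ with $\beta(v)>0$.}
\]
Then for every $0<\rho\le\min\{1,\sqrt{t/m}\}$ there is a random reversible set $J$ such that each point occurs in $J$ with probability at most $\rho$, and $\E\,\mu(J)\ge n^{-o(1)}\rho$.
\end{proposition}

Taking $t=1$ and using (F4) and duality, we obtain
\begin{equation}\label{eq:sqrt}
\dd(A,B)\le n^{o(1)}\sqrt{\min\{|A|,|B|\}}.
\end{equation}

\subsection{Cutting a set into cells}

Let $X$ be a nonempty set of points. A line \emph{splits} $X$ if it separates two points of $X$. Two lines \emph{overlap} on $X$ if their traces on $X$ intersect and neither trace contains the other. Given nonnegative weights $\nu$ on lines, let $\omega(X)$ be the total weight of the lines splitting $X$. Let $\pi(X)$ be the sum of $\nu(v)\nu(v')$ over ordered pairs of lines overlapping on $X$. For $p>0$, put
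\[
\Psi(X,\nu,p)=\pi(X)+p\,\omega(X)+p^2.
\]

\begin{lemma}\label{lem:cut}
There is a partition of $X$ into nonempty \emph{cells}, linearly ordered by $\prec$, such that
\begin{enumerate}
\item if $Z\prec Z'$, then some line contains $Z$ and is disjoint from $Z'$;
\item the lines separating any two points of one cell have total weight at most $p$;
\item $\sum_Z\Psi(Z,\nu,p)\le6\ell^2\,\Psi(X,\nu,p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Delete all points outside $X$. Form a set $T$ by taking each line $v$ independently with probability $\min\{1,\ell\nu(v)/p\}$. Two points are in the same cell if no line of $T$ separates them. List $T$, and put $Z\prec Z'$ if the first line that distinguishes the two cells contains $Z$. Then (i) holds, and (ii) fails with probability at most $n^2e^{-\ell}=o(1)$.

For a cell $Z$, let $T(Z)$ be the set of lines of $T$ containing it, and let $\overline Z=X\cap\bigcap T(Z)$. If $\overline Z$ meets a cell $Z'$, then $T(Z)\subseteq T(Z')$. Hence:
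\begin{equation}\label{eq:closure}
\text{if $\overline Z$ meets $Z'$ and $\overline{Z'}$ meets $Z$, then $Z=Z'$.}
\end{equation}
We estimate the three terms of $\Psi$ separately.

By Lemma~\ref{lem:basic}(ii), each $\overline Z$ is $X$, or a line of $T$ splitting $X$, or the intersection of two lines of $T$ overlapping on $X$. By~\eqref{eq:closure}, the expected number of cells is at most $1+\ell\omega(X)/p+\ell^2\pi(X)/p^2$.

Suppose that a line $v$ splits $Z$. By~\eqref{eq:closure}, at most one such cell has $v\subseteq\overline Z$. Consider any other such cell. The lines of $T(Z)$ share a point outside $v$, so their traces on $v$ are nested. Let $w\in T(Z)$ have the smallest trace. Then $v\cap w\subseteq\overline Z$, and $v,w$ overlap on $X$. By~\eqref{eq:closure}, different cells give different lines $w$. Thus $\E\sum_Z\omega(Z)\le\omega(X)+\ell\pi(X)/p$.

Suppose that $v,v'$ overlap on $Z$, and hence on $X$. If a point of $v\cap v'$ missed some $w\in T(Z)$, then the traces of $v,v'$ on $w\supseteq Z$ would be nested. So $v\cap v'\subseteq\overline Z$. By~\eqref{eq:closure}, the lines $v,v'$ overlap on at most one cell. Thus $\sum_Z\pi(Z)\le\pi(X)$.

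Altogether $\E\sum_Z\Psi(Z,\nu,p)\le3\ell^2\Psi(X,\nu,p)$, so (iii) holds with probability at least $1/2$.
\end{proof}

\subsection{Selecting points}

\begin{proof}[Proof of Proposition~\ref{prop:select}]
It suffices to treat the case where $\mu$ has uniform marginal on $A$, $t\le m$, and $\rho=\sqrt{t/m}$. Indeed, apply Lemma~\ref{lem:uniform}, keep only the $m'$ points of the new support, and replace $t$ by $t'=\min\{m',\max\{1,t/\ell\}\}$. The hypothesis persists, and $\rho'=\sqrt{t'/m'}\ge\rho/\sqrt\ell$. If $\rho'>\rho$, we replace the resulting $J$ by $\emptyset$ with probability $1-\rho/\rho'$.

Fix a small $\delta>0$, and set
\[
C=\lceil10/\delta\rceil,\qquad K=\lceil n^{\delta/C}\rceil,\qquad\Gamma=K^{1+\delta},
\]
so that $(K/\Gamma)^C\le K^{-10}$. Let $L\ge0$ be the largest integer with $t\Gamma^{2L}\le m$. It is bounded in terms of $\delta$. For nonempty $X\subseteq A$, let $\beta_X$ be the distribution of the line of a $\mu$-random gap, given that its point lies in $X$.

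\smallskip\noindent\emph{The partitions.}
We build successively finer ordered partitions $\cP_0,\dots,\cP_{L+C}$ of $A$, in which each cell carries weights on lines. Start with $\cP_0=\{A\}$ and weights $t\beta$. Given $X\in\cP_j$ with weights $\nu$, apply Lemma~\ref{lem:cut} with $p=\Gamma^{-j-1}$, and give each new cell $Z$ the weights $\nu+p\beta_Z$. Cells with different parents are ordered as their parents. Write $Z_j(x)$ for the cell of $\cP_j$ containing $x$. We have:
\begin{enumerate}[(H1)]
\item If $Z\prec Z'$ in $\cP_j$, then some line contains $Z$ and is disjoint from $Z'$.
\item Let $X\in\cP_i$ and $j>i$. Two points of $X$ in one cell of $\cP_j$ are separated by a line drawn from $\beta_X$ with probability at most $\Gamma^{i-j}$. For $i=0$ the probability is at most $\Gamma^{-j}/t$.
\item $|\cP_j|\le n^{o(1)}t\Gamma^{2j}$.
\end{enumerate}
The first two properties follow from Lemma~\ref{lem:cut}(i) and (ii). For (H3), the hypothesis gives $\Psi(A,t\beta,1)\le3t$. Decreasing $p$ decreases $\Psi$, and adding weights of total mass $p$ multiplies $\Psi(\cdot,\cdot,p)$ by at most $3$. Hence the values $\Psi(Z,\cdot,\Gamma^{-j})$ for $Z\in\cP_j$ sum to at most $3t(18\ell^2)^j$. Each of them is at least $\Gamma^{-2j}$.

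\smallskip\noindent\emph{The index of a gap.}
For a gap $e=(a,b)$ and $0\le i<L$, let
\[
N_i(e)=\{x\in b\cap Z_i(a):Z_{i+C}(x)\succ Z_{i+C}(a)\},\qquad N_i'(e)=b\cap Z_{i+C}(a).
\]
We claim that a $\mu$-random gap satisfies, with probability $1-o(1)$,
\begin{equation}\label{eq:own}
|N_i'(e)|\le K^{-C-1}|Z_i(a)|\quad\text{for all }i<L.
\end{equation}
Fix $i$ and condition on $Z_i(a)=X$. For a cell $Z\in\cP_{i+C}$, consider all lines $b$ with $|Z\setminus b|<|Z|/K$. By Lemma~\ref{lem:basic}(ii), the corresponding sets $Z\setminus b$ cover at most $2|Z|/K$ points in total. So with probability at least $1-2/K$, the line $b$ misses at least a $1/K$ fraction of $Z_{i+C}(a)$. In that case
\[
|N_i'(e)|\le K\sum_{Z\in\cP_{i+C},\,Z\subseteq X}\frac{|Z\cap b|\,|Z\setminus b|}{|Z|}.
\]
By (H2), the sum has expectation at most $\Gamma^{-C}|X|\le K^{-C-10}|X|$. Markov's inequality proves the claim.

The \emph{index} of $e$ is the least $i<L$ with $|N_i(e)|>K^{-C-1}|Z_i(a)|$, or $L$ if there is no such $i$. Fix $i^*$ such that the gaps of index $i^*$ have measure at least $1/(L+1)$.

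\smallskip\noindent\emph{A random forest.}
Take $g=\lceil t/K^{C+1}\rceil$ complete $K$-ary trees of depth $L$, and label their roots by $A$. If a node of depth $j<L$ has label $X\in\cP_j$, each of its children independently receives the label $Z_{j+1}(x)$ for a uniformly random $x\in X$. Each leaf then receives a uniformly random point of its label. Given the label of a node, the point of any fixed leaf below it is uniform on that label. The \emph{representative} of a node is the point of the leftmost leaf below it. There are $s=gK^L$ leaves. As $g\le t$ and $K^L\ge n^{-\delta}\Gamma^L$, we have
\begin{equation}\label{eq:s}
n^{-\mathcal O(\delta)}\sqrt{mt}\le s\le\sqrt{mt}.
\end{equation}

Fix a leaf $z$ with point $a$. For $i<L$, let $F_i$ be the set of leaves whose deepest common ancestor with $z$ has depth $i$. For a gap $e=(a,b)$, call the pair $(z,b)$ \emph{good} if $e$ has index $i^*$ and
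\begin{enumerate}[(G1)]
\item no other leaf has the point $a$;
\item for each $i<i^*$, no leaf of $F_i$ has its point in $N_i(e)\cup N_i'(e)$;
\item no leaf of another tree has its point in $b$.
\end{enumerate}
Draw $b$ according to $\mu$ conditioned on $a$, so that $e$ has distribution $\mu$. We show that $(z,b)$ is good with probability at least $1/(L+1)-o(1)$.

By (H3), we have $\E[1/|Z_i(a)|]=|\cP_i|/m\le n^{o(1)}t\Gamma^{2i}/m$. So (G1) fails with probability at most
\[
\frac{(g-1)K^L}{m}+\sum_{i<L}K^{L-i}\,n^{o(1)}\frac{t\Gamma^{2i}}m\le K^{-C-1}+\frac{n^{o(1)}}{\Gamma}=o(1).
\]

For (G2), fix $i<i^*$ and condition on the label $X$ of the ancestor of $z$ at depth $i$. Then $b$ has distribution $\beta_X$, and $e$ is independent of the subtrees containing $F_i$. Suppose that a leaf of $F_i$ has its point $x$ in $N_i(e)\cup N_i'(e)$. Let $x'$ be the representative of its ancestor at depth $\min\{i+C,L\}$. Then $Z_{i+C}(x')=Z_{i+C}(x)$. So either $x'\in N_i(e)\cup N_i'(e)$, or $x'\notin b$.

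There are at most $K^C$ candidates for $x'$, each uniform on $X$. Hence the first alternative, together with~\eqref{eq:own} and $e$ having index $i^*$, has probability at most $2/K$. In the second alternative, $b$ separates the representatives of a node of some depth $j\ge i+C$ in these subtrees and one of its children. Those two points lie in one cell of $\cP_j$. By (H2), this has probability at most
\[
\sum_{j=i+C}^{L-1}K^{j+1-i}\,\Gamma^{i-j}\le LK^{-9}.
\]

For (G3), the hypothesis implies that each fixed point lies on a $\beta$-random line with probability at most $1/t$. The other trees are independent of $e$. The same two alternatives, now with $i=0$, bound the probability of failure by $(g-1)(K^C+LK^{-9})/t=o(1)$.

\smallskip\noindent\emph{The reversible set.}
We define a set $J_y$ for each node $y$ of depth $i^*$. If $i^*=L$, then $y$ is a leaf, and $J_y$ consists of the gaps of all good pairs $(y,b)$. If $i^*<L$, choose independently a uniformly random point $u_y$ of the label of $y$, and a uniformly random descendant $y'$ of $y$ at depth $\min\{i^*+C,L\}$. Let $J_y$ consist of the gaps $e$ of those good pairs $(z,b)$ for which $z$ is below or equal to $y'$ and $u_y\in N_{i^*}(e)$. Let $J=\bigcup_yJ_y$.

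All points of $J_y$ lie in one cell $Z\in\cP_{i^*+C}$. Moreover, $J_y$ is reversible. For $i^*=L$ it involves only one point. For $i^*<L$ and $J_y\ne\emptyset$, the point $u_y$ lies in a cell after $Z$. By (H1), some line contains $Z$ and misses $u_y$. All lines of $J_y$ contain $u_y$, so Lemma~\ref{lem:basic}(i) applies.

Now consider an arc from $(x,b')\in J_{y_1}$ to $(a,b)\in J_{y_2}$ with $y_1\ne y_2$. By (G3) and (G2), we have $Z_{i+C}(x)\prec Z_{i+C}(a)$ for some $i<i^*$. Therefore $Z_{i^*+C}(x)\prec Z_{i^*+C}(a)$. It follows that $J$ is reversible.

Each point occurs in $J$ with probability at most $s/m\le\rho$. Each good pair contributes its gap to $J$ with probability at least $K^{-2C-1}$. By (G1), good pairs with different leaves have different points. Using~\eqref{eq:s}, we get
\[
\E\,\mu(J)\ge\frac sm\cdot\frac{K^{-2C-1}}{2(L+1)}\ge n^{-\mathcal O(\delta)}\rho.
\]
As $\delta$ was arbitrary, the proposition follows.
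\end{proof}

\subsection{Systems with short lines}

Two points are \emph{collinear} if some line contains both. When many pairs are collinear we can use Lemma~\ref{lem:pencil}, and when few are we can use the dual of Proposition~\ref{prop:select}.

\begin{proposition}\label{prop:short}
Let $m,\Delta\ge1$. If $|B|\le m$ and every line has at most $\Delta$ points, then $\dd(A,B)\le n^{o(1)}m^{1/3}\Delta^{1/6}$.
\end{proposition}

\begin{proof}
If $\Delta\ge m/8$, use~\eqref{eq:sqrt}. Otherwise, put $\xi=(\Delta/m)^{1/3}<1/2$, and note that
\[
m^{1/3}\Delta^{1/6}=\sqrt{m\xi}=\sqrt\Delta/\xi.
\]
Let $\mu$ be a probability measure on gaps with marginal $\alpha$ on points. Let $A_1$ be the set of points $a$ with $\alpha(a)>1/(m\xi)$. Let $A_2$ be the set of points $a\notin A_1$ such that the points of $A\setminus A_1$ collinear with $a$ have $\alpha$-measure at least $\xi$. Let $A_3$ contain the remaining points, and let $I_j$ be the set of gaps with point in $A_j$. Some $I_j$ has measure at least $1/3$. By (F4), it suffices in each case to find a reversible set of measure at least $n^{-o(1)}/\sqrt{m\xi}$.

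As $|A_1|\le m\xi$, inequality~\eqref{eq:sqrt} gives $\dd(I_1)\le n^{o(1)}\sqrt{m\xi}$.

Every line $b$ has $\alpha(b\setminus A_1)\le\Delta/(m\xi)=\xi^2\le\xi/2$. Draw a point $u$ from $\alpha$, and keep those $(a,b)\in I_2$ for which $u$ is collinear with $a$ and $u\notin b$. Each gap is kept with probability at least $\xi/2$. By Lemma~\ref{lem:pencil} and~\eqref{eq:sqrt}, the kept gaps have $\dd\le n^{o(1)}\sqrt\Delta$. Hence $\dd(I_2)\le n^{o(1)}\sqrt\Delta/\xi$ by (F2).

Finally, suppose that $\mu(I_3)\ge1/3$, and condition $\mu$ on $I_3$. Each point of $A_3$ is collinear with a random point from the new marginal with probability at most $3\xi$. The dual of Proposition~\ref{prop:select}, with $t=\max\{1,1/(3\xi)\}$, gives the required set.
\end{proof}

\section{Going below the square root}\label{sec:below}

By Lemma~\ref{lem:poset}, the following statement implies Theorem~\ref{thm:main}.

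\begin{theorem}\label{thm:system}
Every $S_3$-free system with at most $n$ points and at most $n$ lines satisfies $\dd(A,B)\le n^{14/29+o(1)}$.
\end{theorem}

We reuse the letters $K$ and $L$. Fix $0<\eta<1/10$, set
\[
K=n^\eta,\qquad D=n^{14/29},
\]
and let $L$ be the largest integer with $K^L\le\sqrt D$. It is bounded in terms of $\eta$. We prove that $\dd(A,B)\le K^4D$ for large $n$.

Suppose otherwise. By (F4) and the dual of Lemma~\ref{lem:uniform}, after deleting some lines we obtain a probability measure $\mu$ on gaps, with uniform marginal on $B$, such that
\begin{equation}\label{eq:hard}
\mu(J)\le\ell/(K^4D)\quad\text{for every reversible set }J.
\end{equation}
Call a set of gaps \emph{negligible} if it has measure $o(1)$. By~\eqref{eq:hard} and (F4), every set $I$ with $\dd(I)\le n^{o(1)}K^3D$ is negligible. We will cover all gaps by a bounded number of negligible sets, which is a contradiction.

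\subsection{Clustering the lines}

There are sets of points $\emptyset=S^0\subseteq S^1\subseteq\dots\subseteq S^L$ such that, for $1\le i\le L$,
\begin{enumerate}[(S1)]
\item $|S^i|\le3K^i$;
\item two lines with the same trace on $S^i$ differ in at most $\ell n/K^i$ points;
\item two lines with the same trace on $S^{i-1}$ differ in at most $2\ell K$ points of $S^i$.
\end{enumerate}
To obtain $S^i$ from $S^{i-1}$, add each point independently with probability $K^i/n$. For a given pair of lines, (S2) fails with probability at most $e^{-\ell}$. Property (S1) follows from Chernoff's bound. So does (S3), since two such lines differ in at most $\ell n/K^{i-1}$ points.

An \emph{$i$-cluster} is a maximal set of lines with the same trace on $S^i$. Write $Y_i(b)$ for the $i$-cluster containing $b$. Let $1\le i\le L$. By Lemma~\ref{lem:basic}(iii) and (S1), there are at most $D/2$ different $(i-1)$-clusters. For an $(i-1)$-cluster $Y$, put
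\[
Y^j=\{b\in Y:|b\cap S^i|=j\},\qquad Y^{<j}=\{b\in Y:|b\cap S^i|<j\}.
\]
The nonempty sets $Y^j$ are the \emph{layers} of $Y$. By (S3), there are at most $3\ell K$ of them. Each layer is a union of $i$-clusters, and by counting points of $S^i$ we get:
\begin{equation}\label{eq:witness}
\text{if $v\in Y^{<j}$ and $Z\subseteq Y^j$ is an $i$-cluster, then $v$ misses a point common to all lines of $Z$.}
\end{equation}

Call a gap \emph{regular} if it is $S^L$-regular. It is then $S^i$-regular for every $i$. By Lemma~\ref{lem:regular} and (S1), the gaps that are not regular form a negligible set.

Let $(a,b)$ be a gap, let $Y=Y_{i-1}(b)$, and let $b\in Y^j$. The \emph{$i$-attackers} of $(a,b)$ are the lines of $Y^{<j}$ through $a$.

\begin{observation}\label{obs:arcs}
\begin{enumerate}
\item No arc joins two regular gaps whose lines lie in different $i$-clusters within one layer of an $(i-1)$-cluster.
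\item Let $0\le k\le L$, and let $I$ be a set of regular gaps. Suppose that no line occurring in $I$ is an $i$-attacker of a gap of $I$, for any $i\le k$. Then
\[
\dd(I)=\max_Z\dd(\{(a,b)\in I:b\in Z\}),
\]
where $Z$ ranges over the $k$-clusters.
\end{enumerate}
\end{observation}

\begin{proof}
Consider an arc from a regular gap $(a',b')$ to $(a,b)$. The traces of $b$ and $b'$ on each $S^i$ are comparable, which proves (i). If $b\cap S^k\subsetneq b'\cap S^k$, then $b$ is an $i$-attacker of $(a',b')$, where $i$ is the first index at which the traces differ. So in (ii), the trace on $S^k$ grows strictly along every arc between different $k$-clusters. Apply (F3).
\end{proof}

The \emph{depth} of a gap $(a,b)$ is the largest $k\in\{1,\dots,L\}$ such that $a$ lies on more than $n/D$ lines of $Y_k(b)$. If there is no such $k$, the depth is $0$.

\begin{lemma}\label{lem:cluster}
Let $Z$ be a $k$-cluster, and let $I$ be the set of regular gaps of depth $k$ with line in $Z$. Then
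\[
\dd(I)\le n^{o(1)}K\cdot\max\{1,|Z|/D^2\}\cdot D^3/n.
\]
\end{lemma}

\begin{proof}
Suppose first that $k=L$. Points common to all lines of $Z$ do not occur in $I$, so we delete them. By Lemma~\ref{lem:basic}(ii), the deleted set is the intersection of at most two lines of $Z$. By (S2), each line of $Z$ now has at most $2\ell n/K^L\le2\ell Kn/\sqrt D$ points. Proposition~\ref{prop:short} gives
\[
\dd(I)\le n^{o(1)}K\,|Z|^{1/3}(n/\sqrt D)^{1/6}.
\]
This suffices because $D^{2/3}(n/\sqrt D)^{1/6}=D^3/n$, which is the identity that determines $D$.

Now let $k<L$. Within one $(k+1)$-cluster, each point occurring in a gap of $I$ lies on at most $n/D$ lines. By the dual of Proposition~\ref{prop:short}, the gaps of $I$ in that cluster have $\dd\le n^{o(1)}n^{1/3}(n/D)^{1/6}$. Here $n^{1/3}(n/D)^{1/6}=n^{73/174}<n^{13/29}=D^3/n$. By Observation~\ref{obs:arcs}(i) and (F3), the same bound holds for each layer of $Z$. Sum over the layers.
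\end{proof}

\subsection{Bounding the number of attackers}

Call a gap $(a,b)$ \emph{crowded} if, for some $i\in\{1,\dots,L\}$, it has more than $|Y_{i-1}(b)|/D$ different $i$-attackers.

\begin{lemma}\label{lem:crowded}
The regular crowded gaps form a negligible set.
\end{lemma}

\begin{proof}
Fix $i$, and let $I$ be the set of regular gaps $(a,b)$ with more than $|Y_{i-1}(b)|/D$ different $i$-attackers. For each $(i-1)$-cluster $Y$ and each layer $Y^j$, apply Lemma~\ref{lem:order} to $Y^{<j}$. If $(a,b)\in I$ and $b\in Y^j$, then $a$ lies in one of the first $r=\lceil\ell D\rceil$ parts.

Independently for each $Y$, choose a uniformly random layer $Y^j$ and a uniformly random $h\in\{1,\dots,r\}$. Let $Q_Y$ be the $h$-th part for that layer, or $\emptyset$ if there is none. Select the gaps $(a,b)\in I$ with $b\in Y^j$ and $a\in Q_Y$. Each gap of $I$ is selected with probability at least $1/(3\ell Kr)$. The set $Q_Y$, if nonempty, lies inside a line of $Y^{<j}$. So the selected gaps with line in $Y$ form a reversible set, by~\eqref{eq:witness}, Lemma~\ref{lem:basic}(i), and Observation~\ref{obs:arcs}(i).

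Discard a selected gap $(a,b)$ if $b$ meets $Q_{Y'}$ for some $(i-1)$-cluster $Y'$ whose trace on $S^{i-1}$ is not contained in $b$. For each such $Y'$, Lemma~\ref{lem:order}(i) bounds the probability of this by $\ell/r\le1/D$. The choices for $Y'$ are independent of those for $Y_{i-1}(b)$, and there are at most $D/2$ clusters. So a selected gap survives with probability at least $1/2$.

Along every arc between surviving gaps in different $(i-1)$-clusters, the trace on $S^{i-1}$ grows strictly. Hence the surviving gaps form a reversible set, and $\dd(I)\le6\ell Kr\le n^{o(1)}KD$.
\end{proof}

\subsection{Removing conflicts between clusters}

\begin{proof}[Proof of Theorem~\ref{thm:system}]
Fix $k\in\{0,\dots,L\}$. Let $G$ be the set of gaps of depth $k$ that are regular and not crowded. It remains to show that $G$ is negligible. We divide its gaps $(a,b)$ into three cases.

\smallskip\noindent\emph{Case 1: $|Y_k(b)|>D^2$.}
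Sum the bound of Lemma~\ref{lem:cluster} over these clusters. Their sizes add up to at most $n$, so we get $\dd\le n^{o(1)}KD$. These gaps form a negligible set.

\smallskip\noindent\emph{Case 2: $|Y_k(b)|\le D^2$, and the gap has at most $D$ different $i$-attackers for every $i\le k$.}
Let $I$ be the set of these gaps, and put $\rho=1/(2LD)$. For each $k$-cluster $Z$, let $I_Z$ be the set of gaps of $I$ with line in $Z$. If $\mu(I_Z)>0$, apply the dual of Proposition~\ref{prop:select} to the system $(A,Z)$ and $\mu$ conditioned on $I_Z$, with $t=1$. This is allowed since $\rho\le|Z|^{-1/2}$. We obtain independent random reversible sets $J_Z\subseteq I_Z$. Each line occurs in $J_Z$ with probability at most $\rho$, and $\E\,\mu(J_Z)\ge n^{-o(1)}\rho\,\mu(I_Z)$.

Discard a gap of $J_Z$ if one of its $i$-attackers, for some $i\le k$, occurs in one of these sets. There are at most $LD$ such attackers, and all lie outside $Z$. So a gap of $J_Z$ survives with probability at least $1/2$. By Observation~\ref{obs:arcs}(ii), the surviving gaps form a reversible set. Its expected measure is at least $n^{-o(1)}\mu(I)/D$. By~\eqref{eq:hard}, the set $I$ is negligible.

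\smallskip\noindent\emph{Case 3: $|Y_k(b)|\le D^2$, and the gap has more than $D$ different $i$-attackers for some $i\le k$.}
Fix $i$, an $(i-1)$-cluster $Y$, and a layer $Y^j$. Let $I$ be the set of gaps of this case, for this $i$, with line in $Y^j$. Assume that $I\ne\emptyset$. As its gaps are not crowded, we have $|Y|>D^2$.

Apply Lemma~\ref{lem:order} to $Y^{<j}$. Every point occurring in $I$ lies in one of the first
\[
W=\lceil\ell|Y|/D\rceil
\]
parts, and we consider only these parts. By~\eqref{eq:witness} and Lemma~\ref{lem:basic}(i),
\begin{equation}\label{eq:chain}
\text{for each part $Q$ and each $i$-cluster $Z\subseteq Y^j$, the sets $\{b\in Z:x\in b\}$ for $x\in Q$ are nested.}
\end{equation}
Say that a line \emph{threatens} a part $Q$ if it is an $i'$-attacker, for some $i<i'\le k$, of a gap of $I$ with point in $Q$. Such a line belongs to $Y^j$. We need two properties of threats.

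First, \emph{at most $3L\ell K|Y^j|/D$ lines threaten any given part $Q$.} To see this, fix $i'$, an $(i'-1)$-cluster $Y'\subseteq Y^j$, and a layer of $Y'$. Consider the gaps of $I$ with point in $Q$ and line in that layer. Their sets of $i'$-attackers are nested by~\eqref{eq:chain}. Each has size at most $|Y'|/D$, since the gaps are not crowded. So their union has size at most $|Y'|/D$. Now sum over the layers, over $Y'$, and over $i'$.

Second, \emph{if $(a,b)\in I$, then $b$ does not threaten the part containing $a$.} Suppose that $b$ is an $i'$-attacker of $(x,b')\in I$, where $i<i'\le k$ and $a,x$ lie in one part. Then $x\in b$ and $a\notin b$. By~\eqref{eq:chain}, every line of $Y_i(b)$ through $a$ contains $x$. As $(a,b)$ has depth $k\ge i'$, more than $n/D$ lines of $Y_{i'}(b)$ pass through $a$. All of them are $i'$-attackers of $(x,b')$. Thus $(x,b')$ is crowded, a contradiction.

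Put $h=3L\ell^2KW/D$, so that $1\le h\le n^{o(1)}K|Y|/D^2$. By the first property, at most $|Y^j|/\ell$ lines threaten more than $h$ parts. Remove the gaps of these lines from $I$, and call the remaining set $I'$. The marginal of $\mu$ on lines is uniform. So for fixed $i$, the gaps removed over all $Y$ and $j$ have measure at most $1/\ell$.

Mark each part independently with probability $1/(2h)$. Keep $(a,b)\in I'$ if the part of $a$ is marked and no part threatened by $b$ is marked. By the second property, each gap of $I'$ is kept with probability at least $1/(4h)$.

The line of a kept gap is not an $i'$-attacker of a kept gap for any $i'\le k$. For $i'>i$ this follows from the rule for keeping gaps. For $i'\le i$ it holds because all these lines lie in $Y^j$. Therefore Observation~\ref{obs:arcs}(ii), Lemma~\ref{lem:cluster}, and (F2) give
\[
\dd(I')\le4h\cdot n^{o(1)}KD^3/n\le n^{o(1)}K^2D\cdot|Y|/n.
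\]
Summing over the at most $3\ell K$ layers of $Y$, and then over all $Y$, gives $n^{o(1)}K^3D$. Hence the gaps of Case 3 form a negligible set.

\smallskip
We have covered all gaps by a bounded number of negligible sets. This contradiction proves that $\dd(A,B)\le n^{14/29+4\eta}$ for large $n$. Since $\eta$ was arbitrary, Theorems~\ref{thm:system} and~\ref{thm:main} follow.
\end{proof}

\section*{AI statement}
The proofs and the text were produced by an AI system. They have not been refereed or formally verified.

\end{document}
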